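\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}{Definition}[section]
 \newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title[A short proof of the critical lifespan bound]{A short proof of the sharp lifespan bound for the critical wave equation with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\partial_t^2u-\Delta u+b(t)\partial_tu=|u|^p
\]
on $\R^n$ at the Fujita exponent $p=1+2/n$, with data of size $\eps$ and $b(t)\approx(t+1)^{-\beta}$, $-1\le\beta<1$. Ikeda and Inui bounded the lifespan by $\exp(C\eps^{-(p-1)})$ for $\beta>-1$ and by $\exp(\exp(C\eps^{-(p-1)}))$ for $\beta=-1$. Their proof, and the shorter one of Ikeda, Sobajima, and Wakasugi, pass through a nonlinear differential inequality. We obtain both bounds from one explicit logarithmic test function and one pointwise use of Young's inequality. The proof is self-contained and needs no assumption on the derivatives of $b$.
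\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This note concerns the Cauchy problem
\begin{equation}
\label{NLDW}\tag{NLDW}
\begin{cases}
\partial_t^2u-\Delta u+b(t)\partial_tu=|u|^p, & (t,x)\in[0,T)\times\R^n,\\
u(0,x)=\eps u_0(x),\quad u_t(0,x)=\eps u_1(x), & x\in\R^n.
\end{cases}
\end{equation}
Here $n\in\N$, $p>1$, $\eps>0$, all functions are real-valued, and $b(t)$ is comparable to $(t+1)^{-\beta}$ for some $\beta\in[-1,1)$.

Such a damping makes the equation resemble the heat equation, for which the threshold for blow-up of small solutions is Fujita's exponent $p_F:=1+2/n$ \cite{Fuj66}. The same threshold was found for $b\equiv1$ by Li and Zhou \cite{LiZh95} when $n\le2$, and by Todorova and Yordanov \cite{ToYo01} and Zhang \cite{Zha01} in general. Lin, Nishihara, and Zhai \cite{LNZ12} extended this to $-1<\beta<1$. From now on $p=p_F$, and the question is how long a small solution can exist.

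\subsection{Known estimates and their proofs}

We use the notion of solution of \cite{IkIn19}.

\begin{definition}
Let $(u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)$. An \emph{energy solution} on $[0,T)$ is a function
\[
u\in C([0,T);H^1(\R^n))\cap C^1([0,T);L^2(\R^n))\cap C^2([0,T);H^{-1}(\R^n))
\]
that takes the initial values in \eqref{NLDW} and solves the equation in $H^{-1}(\R^n)$ at each time. The \emph{lifespan} $T(\eps)$ is the supremum of those $T$ for which there is exactly one energy solution on $[0,T)$.
\end{definition}

Table \ref{tab} lists the upper bounds for $b(t)=(t+1)^{-\beta}$. The last three are sharp: for data in suitable weighted Sobolev spaces, lower bounds of the same form were proved in \cite{IkOg16,FIW19}.

\begin{table}[htb]
{\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|l|}\hline
$\beta$ & upper bound for $T(\eps)$ & reference\\ \hline
$-1<\beta<1$ & $\exp(C\eps^{-p})$ & Ikeda--Ogawa \cite{IkOg16}\\ \hline
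$\beta=0$ & $\exp(C\eps^{-(p-1)})$ & Lai--Zhou \cite{LaZh19}\\ \hline
$0<|\beta|<1$ & $\exp(C\eps^{-(p-1)})$ & Ikeda--Inui \cite{IkIn19}\\ \hline
$\beta=-1$ & $\exp(\exp(C\eps^{-(p-1)}))$ & Ikeda--Inui \cite{IkIn19}\\ \hline
\end{tabular}}
\caption{Upper bounds at $p=p_F$ in all dimensions}\label{tab}
\end{table}

Following \cite{LaZh19}, Ikeda and Inui represent $u$ through the heat kernel, control the remainders after an $\eps$-dependent time, and reach a second order differential inequality, to which they apply the comparison theorems of \cite{LiZh95}.

The simplest earlier proof that we know is due to Ikeda, Sobajima, and Wakasugi \cite{ISW19}. It treats positive $b\in C^1$ with $\limsup_{t\to\infty}|b'|/b^2<1$ and integrable data in $H^2\times H^1$, by the method of Ikeda and Sobajima \cite{IkSo19} (see \cite{FiMa26} for a recent use of that method). One tests the equation with a cutoff at every radius $R$ and keeps track of the part of $|u|^p$ lying in the shell where the cutoff varies. Integrating these parts against $dR/R$ defines a function $Y(R)$. This function is compared with the full nonlinear term, which gives an inequality $(\eps+Y)^p\le CRY'$, and solving it bounds the lifespan.

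\subsection{Main result}

Our only assumption on the damping is
\begin{equation}
\label{B}\tag{B}
b\in C([0,\infty)),\qquad b(t)\approx(t+1)^{-\beta}\quad(t\ge0),\qquad -1\le\beta<1.
\end{equation}
Put
\[
b^*:=\int_0^\infty e^{-\int_0^sb(\sigma)\,d\sigma}\,ds.
\]

\begin{theorem}
\label{thm}
Let $p=1+2/n$ and assume \eqref{B}. Suppose that $u_0\in H^1(\R^n)\cap L^1(\R^n)$, $u_1\in L^2(\R^n)\cap L^1(\R^n)$, and
\[
J:=\int_{\R^n}(u_0+b^*u_1)\,dx>0.
\]
Then there is $C>0$ such that, for all $\eps\in(0,1]$,
\[
T(\eps)\le
\begin{cases}
\exp\bigl(\exp(C\eps^{-(p-1)})\bigr) & \text{if }\beta=-1,\\
\exp(C\eps^{-(p-1)}) & \text{if }-1<\beta<1.
\end{cases}
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{IkIn19}, which assumes in addition that $\beta\ne0$, $b\in C^2$, $|b'(t)|\approx(t+1)^{-\beta-1}$, and $|b''(t)|\lesssim(t+1)^{-\beta-2}$. It also covers $b\equiv1$, and coefficients such as $(t+1)^{-\beta}(2+\sin e^t)$, to which neither \cite{IkIn19} nor \cite{ISW19} applies. We claim no lower bound for these oscillating coefficients.
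\end{remark}

\subsection{The idea of the proof}

The multiplier $g\approx1/b$ of \cite{LNZ12} puts the equation in divergence form. As in \cite{ISW19}, we measure distance in space-time by $\rho=1+G(t)+|x|^2$, where $G$ is the primitive of $g$. The usual cutoff drops from $1$ to $0$ in one shell $\rho\approx R$. At the critical exponent, Young's inequality then gives only $\eps\lesssim1$, which is why \cite{ISW19} needs the function $Y$.

We let the cutoff decrease over all scales $1\le\rho\le e^L$ instead, taking
\[
\phi=\Bigl(1-\frac{\log\rho}{L}\Bigr)_+^{n+2},\qquad L=\log(1+G(T)).
\]
Every derivative of $\phi$ carries a factor $1/L$, which Young's inequality raises to the power $p'=1+n/2$. Integration over all scales costs only one factor $L$. Hence $\eps\lesssim L^{-n/2}$, and this is already the theorem. There is no auxiliary functional, no differential inequality, and no approximation by smoother solutions.

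Logarithmic cutoffs are a classical device for borderline capacities, and eliminating $u$ by Young's inequality is the basic step of the nonlinear capacity method of Mitidieri and Pohozaev \cite{MiPo01}. Maeder-Wolland and Takamura \cite[Section 4]{MWTa26} recently combined a logarithmic cutoff in time with Young's inequality to get an exponential lifespan bound for $u_{tt}-\Delta u=\langle x\rangle^{-a}|\nabla u|^p$. What we add is that a logarithmic cutoff in $\rho$ gives the sharp bound for \eqref{NLDW}, and that $g\approx1/b$ follows from \eqref{B} alone.

\medskip
\noindent{\bf Notations.} We write $a_+=\max\{a,0\}$ and $p'=p/(p-1)$, so that
\[
np=n+2,\qquad p'=1+n/2.
\]
By $X\lesssim Y$ we mean $X\le CY$ with $C$ depending only on $n$ and $b$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\section{Proof}

\subsection{The divergence form and the test function}

Set
\[
g(t):=\int_t^\infty e^{-\int_t^sb(\sigma)\,d\sigma}\,ds,\qquad G(t):=\int_0^tg(s)\,ds.
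\]

\begin{lemma}
\label{lem}
Under \eqref{B}, the function $g$ belongs to $C^1([0,\infty))$ and
\[
g(0)=b^*,\qquad g'=bg-1,\qquad g(t)\approx(t+1)^\beta,\qquad |g'|\lesssim1.
\]
\end{lemma}

This follows from a change of variable, carried out in Appendix \ref{secA}.

Fix $T\in(0,T(\eps))$ and let $u$ be the energy solution. Define
\[
L:=\log(1+G(T)),\qquad f(r):=\Bigl(1-\frac{\log r}{L}\Bigr)_+^{n+2}\quad(r\ge1),
\]
\[
\rho(t,x):=1+G(t)+|x|^2,\qquad \phi:=f(\rho).
\]
Since $n+2\ge3$, the function $\phi$ is $C^2$ with compact support in $[0,T]\times\R^n$. Since $\rho(T,x)\ge e^L$, both $\phi$ and $\phi_t=gf'(\rho)$ vanish at $t=T$.

\begin{proposition}
We have
\begin{equation}
\label{id}
\eps J_L=-\int_0^Tg(t)\int_{\R^n}\bigl(|u|^p\phi+uV\bigr)\,dx\,dt,
\end{equation}
where
\begin{align*}
J_L&:=\int_{\R^n}\bigl\{(u_0+b^*u_1)f(1+|x|^2)-(b^*)^2u_0f'(1+|x|^2)\bigr\}\,dx,\\
V&:=(2n+1-2g')f'(\rho)+(4|x|^2-g^2)f''(\rho).
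\end{align*}
\end{proposition}

\begin{proof}
Because $1+g'=bg$, the equation multiplied by $g$ reads
\[
(u+gu_t)_t=g\,(\Delta u+|u|^p)\quad\text{in }H^{-1}(\R^n).
\]
Here $|u|^p\in L^2$ by the Sobolev embedding. The functions $u+gu_t$ and $\phi$ are $C^1$ in time with values in $H^{-1}$ and $H^1$ respectively, while $u$ and $g\phi_t$ are $C^1$ with values in $L^2$. So the product rule applies. The two terms $gu_t\phi_t$ cancel, and
\[
\frac{d}{dt}\int_{\R^n}\bigl\{(u+gu_t)\phi-gu\phi_t\bigr\}\,dx
=\int_{\R^n}\bigl\{g|u|^p\phi+u\bigl(g\Delta\phi+\phi_t-(g\phi_t)_t\bigr)\bigr\}\,dx.
\]
The coefficient of $u$ on the right is $gV$, since
\[
\Delta\phi=2nf'(\rho)+4|x|^2f''(\rho),\qquad (g\phi_t)_t=2gg'f'(\rho)+g^3f''(\rho).
\]
The integral on the left equals $\eps J_L$ at $t=0$ and $0$ at $t=T$. Integrating over $[0,T]$ gives \eqref{id}.
\end{proof}

\subsection{Estimate of each side}

Suppose that $L\ge1$. With $\theta:=(1-L^{-1}\log r)_+$ we have
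\[
f'(r)=-\frac{(n+2)\theta^{n+1}}{Lr},\qquad
f''(r)=\frac{(n+2)\theta^n}{Lr^2}\Bigl(\theta+\frac{n+1}{L}\Bigr).
\]
As $0\le\theta\le1$ and $\theta^n=f^{1/p}$, it follows that
\begin{equation}
\label{f}
r|f'(r)|+r^2|f''(r)|\lesssim L^{-1}f(r)^{1/p}\qquad(r\ge1).
\end{equation}

\subsubsection{The left side}

As $L\to\infty$, we have $0\le f\le1$, $f\to1$ pointwise, and $f'\to0$ uniformly. Since $u_0,u_1\in L^1$, dominated convergence gives $J_L\to J$. Thus there is $L_0\ge1$, depending only on $n$, $b^*$, $u_0$, and $u_1$, such that
\begin{equation}
\label{left}
J_L\ge J/2\qquad\text{if }L\ge L_0.
\end{equation}

\subsubsection{The right side}

As observed in \cite{ISW19}, the boundedness of $g'$ implies
\[
g(t)^2=(b^*)^2+2\int_0^tg(s)g'(s)\,ds\lesssim1+G(t)\le\rho.
\]
Also $|x|^2\le\rho$. Therefore, by \eqref{f},
\[
|V|\lesssim|f'(\rho)|+\rho|f''(\rho)|\lesssim(L\rho)^{-1}\phi^{1/p}.
\]
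Young's inequality $ay-y^p\le a^{p'}$ $(a,y\ge0)$, with $y=|u|\phi^{1/p}$, now gives the pointwise bound
\[
-\bigl(|u|^p\phi+uV\bigr)\lesssim(L\rho)^{-p'}.
\]
Since $p'=1+n/2$, the substitution $x=\sqrt{1+G(t)}\,z$ shows that
\[
\int_{\R^n}\rho^{-p'}dx=\frac{1}{1+G(t)}\int_{\R^n}\frac{dz}{(1+|z|^2)^{1+n/2}}\lesssim\frac{1}{1+G(t)}.
\]
Hence \eqref{id} yields
\begin{equation}
\label{right}
\eps J_L\lesssim L^{-p'}\int_0^T\frac{g(t)}{1+G(t)}\,dt=L^{1-p'}=L^{-1/(p-1)}.
\end{equation}

\subsection{The bound for the lifespan}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\eps\in(0,1]$ and $0<T<T(\eps)$. Either $L<L_0$, or \eqref{left} and \eqref{right} give $L\lesssim(\eps J)^{-(p-1)}$. In both cases
\begin{equation}
\label{G}
1+G(T)=e^L\le\exp(C_1\eps^{-(p-1)}),
\end{equation}
with $C_1$ independent of $\eps$ and $T$. On the other hand, $g(t)\approx(t+1)^\beta$ implies
\[
1+G(T)\gtrsim
\begin{cases}
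\log(T+1) & \text{if }\beta=-1,\\
(T+1)^{1+\beta} & \text{if }-1<\beta<1.
\end{cases}
\]
Since $\eps^{-(p-1)}\ge1$, the implicit constant can be absorbed by enlarging $C_1$. Solving for $T$ and letting $T\uparrow T(\eps)$ proves the theorem.
\end{proof}

\begin{remark}
The proof of \eqref{G} used \eqref{B} only to know that $bg$ is bounded. By \cite[Lemma 2.2]{ISW19}, $bg\approx1$ also holds for positive $b\in C^1([0,\infty))$ with $\limsup_{t\to\infty}|b'|/b^2<1$. For such $b$, \eqref{G} therefore recovers the critical bound $\int_0^{T(\eps)}b(t)^{-1}dt\le\exp(C\eps^{-(p-1)})$ of that paper.
\end{remark}

\appendix

\section{The lemma on the multiplier}
\label{secA}

\begin{proof}[Proof of Lemma \ref{lem}]
Let $B(t):=\int_0^tb(\sigma)\,d\sigma$. Since $B(s)\gtrsim(s+1)^{1-\beta}-1$, the function $g(t)=e^{B(t)}\int_t^\infty e^{-B(s)}ds$ is finite and $C^1$, with $g(0)=b^*$ and $g'=bg-1$. The other two assertions follow once we show that $bg\approx1$.

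Fix $t\ge0$. For $s\ge t$, put $r:=B(s)-B(t)$ and $\lambda:=(s+1)/(t+1)\ge1$. Changing the variable from $s$ to $r$ and using \eqref{B}, we find
\[
b(t)g(t)=\int_0^\infty\frac{b(t)}{b(s)}\,e^{-r}\,dr\approx\int_0^\infty\lambda^\beta e^{-r}\,dr.
\]
By \eqref{B} again,
\[
r\gtrsim(t+1)^{1-\beta}(\lambda^{1-\beta}-1)\ge\lambda^{1-\beta}-1.
\]
Thus $1\le\lambda\lesssim(1+r)^k$ with $k=1/(1-\beta)$. As $|\beta|\le1$, this gives $(1+r)^{-k}\lesssim\lambda^\beta\lesssim(1+r)^k$ uniformly in $t$. Integrating against $e^{-r}dr$, we conclude that $b(t)g(t)\approx1$.
\end{proof}

\end{document}
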